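\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sass}[thm]{Standing Assumption}

\begin{document}
\title{An injective martingale coupling on the integers,\\ and the manipulation of Borda elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $k\geq3$ an integer vector is a sum of $k$ permutations of $(1,\dots,n)$ if and only if it is majorized by $(k,2k,\dots,nk)$. Consequently, whether a coalition of three or more voters can manipulate a Borda election can be decided in polynomial time. The problem is known to be easy for one voter and NP-complete for two, so its complexity is now determined for every size of coalition.

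More generally, take $r\geq3$ copies of each of $1,\dots,n$. We prove that they can be divided into blocks with prescribed integer sums and prescribed sizes, all at least three, exactly when the corresponding measures are in convex order. Such a division is a discrete injective martingale coupling, and we obtain it from a system of monotone sweeps, each of which releases an earlier sweep that has stalled.
\end{abstract}

\section{Introduction}

Suppose each of $k$ voters ranks $n$ candidates by awarding them the scores $1,\dots,n$ in some order. The vector $s=(s_1,\dots,s_n)$ of total scores is then a sum of $k$ permutations, and it satisfies
\begin{equation}\label{eq:maj}
\sum_{i\in I}s_i\ \geq\ k\,\frac{|I|(|I|+1)}{2}\quad\text{for all }I\subseteq\{1,\dots,n\},\text{ with equality when }|I|=n.
\end{equation}
Which integer solutions of \eqref{eq:maj} arise in this way?

For $k=2$ there is no simple answer: Yu, Hoogeveen and Lenstra~\cite{YHL} proved that recognizing a sum of two permutations is NP-complete. Betzler, Niedermeier and Woeginger~\cite{BNW} and Davies, Katsirelos, Narodytska and Walsh~\cite{DKNW} used this to resolve a well-known question in computational social choice. They showed that it is NP-complete to decide whether two voters, who know all the other ballots, can make a given candidate win under the Borda rule. These reductions use exactly two manipulators. To our knowledge, both the description of the score vectors and the complexity of manipulation have remained open for every fixed $k\geq3$. Our aim is to settle these two questions.

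We treat them as questions about martingale transport. Place $r$ distinguishable particles of unit mass at each of the points $1,\dots,n$. Let $p_1,\dots,p_N$ be positive integers with sum $rn$, let $s_1,\dots,s_N$ be integers, and set
\[
\mu=\sum_{i=1}^N p_i\,\delta_{s_i/p_i},\qquad \nu=r\sum_{y=1}^n\delta_y .
\]

\begin{defn}\label{def:coupling}
A \emph{discrete injective martingale coupling} for the data $(p_i,s_i)_{i\leq N}$ is a map $\theta$ from the particles to $\{1,\dots,N\}$ such that, for each $i$, the set $\theta^{-1}(i)$ consists of $p_i$ particles whose positions add up to $s_i$.
\end{defn}

Thus the mass at $s_i/p_i$ is spread out with its mean preserved, and each particle is supplied by a single source. Let $F(j)$ be the sum of the positions of the $j$ lowest particles. If a coupling exists then
\begin{equation}\label{eq:cx}
\sum_{i\in I}s_i\ \geq\ F\Big(\sum_{i\in I}p_i\Big)\quad\text{for all }I\subseteq\{1,\dots,N\},\text{ with equality when }|I|=N.
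\end{equation}
This is the convex order $\mu\leq_{cx}\nu$, written in terms of integrated quantile functions. Our main result is the converse.

\begin{thm}\label{thm:main}
Suppose $r\geq3$ and $p_i\geq3$ for every $i$. Then a discrete injective martingale coupling exists if and only if \eqref{eq:cx} holds.
\end{thm}

\begin{cor}\label{cor:perm}
Suppose $k\geq3$. Then $s\in\mathbb Z^n$ is a sum of $k$ permutations of $(1,\dots,n)$ if and only if \eqref{eq:maj} holds.
\end{cor}

In the (unweighted, coalitional) manipulation problem there are candidates $0,1,\dots,n$, and each ballot awards them $0,1,\dots,n$ points in some order. Candidate $i$ has $c_i$ points from the ballots already cast. We ask whether $k$ further ballots can be chosen so that no candidate finishes with more points than candidate $0$. Put $g_i=c_0+kn-c_i$, and number the rivals so that $g_1\leq\dots\leq g_n$.

\begin{cor}\label{cor:borda}
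Suppose $k\geq3$. Then the $k$ manipulators can succeed if and only if
\begin{equation}\label{eq:caps}
g_1+\dots+g_j\ \geq\ k\,\frac{j(j-1)}2,\qquad j=1,\dots,n.
\end{equation}
In particular, the problem can be decided in polynomial time, whether $k\geq 3$ is fixed or is part of the input. If candidate $0$ must be the only winner, the same holds with $g_i-1$ in place of $g_i$.
\end{cor}

A single manipulator can be handled in polynomial time, by Bartholdi, Tovey and Trick~\cite{BTT}. Hence two is the only size of coalition for which the problem is hard.

\begin{rem}
The real solutions of \eqref{eq:maj} form the $k$-th dilate of the permutohedron. Stanley~\cite{Stanley} showed that it contains $\sum_j f_jk^j$ integer points, where $f_j$ is the number of forests with $j$ edges on $n$ labelled vertices. For $k\geq3$ this is therefore the number of possible score vectors.
\end{rem}

\begin{rem}
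Corollary~\ref{cor:borda} concerns the decision problem. The proof yields the ballots by a finite local search, but we do not claim a polynomial bound on the length of that search.
\end{rem}

The closest earlier results are either approximate or continuous. Zuckerman, Procaccia and Rosenschein~\cite{ZPR} give a greedy algorithm which succeeds with $k+1$ manipulators whenever $k$ would suffice. Keller, Hassidim and Hazon~\cite{KHH} keep $k$ fixed and minimize the score of the strongest rival up to an additive error. Neither decides whether a given coalition can succeed. Mao, Wang and Wang~\cite{MWW} prove the continuous counterpart of Corollary~\ref{cor:perm}: for $k\geq3$, but not for $k=2$, a law is that of a sum of $k$ arbitrarily dependent $U[0,1]$ variables exactly when it is below $U[0,k]$ in convex order. The threshold three is thus already present in their work. In that setting, however, couplings can be mixed, whereas here no particle may be split.

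The notion of an injective martingale coupling comes from Hobson and Norgilas~\cite{HN}. For a continuous target law they construct a martingale coupling in which each target point is reached from exactly one source point (see Nutz, Wang and Zhang~\cite{NWZ} for an independent construction of an almost sure version). Their key idea is to sweep monotonically along the line until the construction stalls, and then to run another sweep whose effect is to let the first one resume. What has to be proved is that the process cannot come to rest too early. Our argument resembles theirs in this respect, although none of the results of~\cite{HN} applies to an atomic target. We use exchanges between neighbouring integers rather than shadow measures, and a stack of sweeps rather than two alternating sweeps. A count then shows that if every sweep has stalled there is room to start another.

Three ideas are borrowed. Passing a single defect along a chain of exchanges goes back to M.~Hall's solution~\cite{Hall} of the problem for two permutations in a finite abelian group. The lexicographic measure of progress is modelled on Haxell's alternating trees~\cite{Haxell}; see also Asadpour, Feige and Saberi~\cite{AFS}. The use of bipartite matchings to turn a division of the scores into ballots appears in~\cite{DKNW}.

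Section~\ref{sec:examples} contains examples which explain the hypotheses and the main difficulty. In Section~\ref{sec:reduction} we reduce everything to the transfer of one unit between two blocks, and in Section~\ref{sec:simple} we describe this transfer informally. Section~\ref{sec:notation} introduces the trees which record chains of exchanges, and Section~\ref{sec:block} introduces systems of sweeps. The proofs are completed in Section~\ref{sec:general}.

\section{Examples}\label{sec:examples}

We begin with the failure of Corollary~\ref{cor:perm} for two voters.

\begin{eg}
Let $n=6$ and $k=2$. The vector $(5,5,5,9,9,9)$ satisfies \eqref{eq:maj}. A candidate who receives a $2$ or a $6$ from one voter must receive a $3$ from the other. This calls for four scores equal to $3$, and there are only two.

Nor can blocks of size two be allowed in Theorem~\ref{thm:main} when $r=3$. With $n=6$, nine pairs with sums $(5,5,5,5,7,9,9,9,9)$ satisfy \eqref{eq:cx}, but at least five of the particles at $2$ and $6$ would need a partner at $3$.
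\end{eg}

With a third voter, totals of a similar shape can be achieved.

\begin{eg}
Let $n=6$ and $k=3$. The blocks $\{1,1,6\}$, $\{1,2,5\}$, $\{2,3,3\}$, $\{2,5,6\}$, $\{3,4,6\}$, $\{4,4,5\}$ use each score three times. They can be sorted into ballots:
\[
(8,8,8,13,13,13)=(1,2,3,5,6,4)+(1,5,2,6,3,4)+(6,1,3,2,4,5).
\]
\end{eg}

It is natural to try to move from one vector of sums to a neighbouring vector by changing each entry by at most one. The next example shows that this need not be possible.

\begin{eg}\label{eg:down}
Let $n=5$ and $r=3$, and take the blocks $U=\{2,2,2\}$, $J=\{4,4,4\}$ and three copies of $\{1,3,5\}$. We wish to raise the sum of $U$ by one and lower the sum of $J$ by one. Suppose no entry changes by more than one. Then for each $y$ as many entries move from $y$ to $y+1$ as from $y+1$ to $y$. A copy of $\{1,3,5\}$ which raises its $3$ must lower its $5$. Hence $J$ raises at least as many entries as it lowers, and its sum cannot fall.

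The remedy is to go down before going up. Exchange a $2$ in $U$ with the $3$ of one copy, which becomes $\{1,2,5\}$ and is one unit short. Now exchange its $1$ with another $2$ in $U$, and finally exchange the $3$ in $U$ with a $4$ in $J$. We obtain
\[
\{1,2,4\},\quad\{2,2,5\},\quad\{1,3,5\},\quad\{1,3,5\},\quad\{3,4,4\},
\]
as required. This is the reason for working with lowest states below.
\end{eg}

\section{Reductions of the problem}\label{sec:reduction}

\subsection{Reduction to couplings}

\begin{lem}\label{lem:konig}
A vector $s\in\mathbb Z^n$ is a sum of $k$ permutations if and only if there is a discrete injective martingale coupling with $r=k$, $N=n$ and data $(k,s_i)_{i\leq n}$.
\end{lem}

\begin{proof}
Permutations clearly define a coupling. Conversely, given $\theta$, form a bipartite multigraph with one edge for each particle, joining its position to its image under $\theta$. This graph is $k$-regular, so by K\"onig's edge-colouring theorem it is a union of $k$ disjoint perfect matchings. These are the required permutations.
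\end{proof}

\begin{lem}\label{lem:caps}
Suppose the integers $g_1\leq\dots\leq g_n$ satisfy \eqref{eq:caps}. Then there are integers $g'_1\leq\dots\leq g'_n$ with $g'_i\leq g_i$ which satisfy \eqref{eq:caps}, with equality for $j=n$.
\end{lem}

\begin{proof}
Suppose the inequality for $j=n$ is strict, and let $l$ be the least index with $g_l=g_n$. Equality for some $j$ with $l\leq j<n$ would give $g_j\leq k(j-1)$ and $g_{j+1}\geq kj$, although $g_j=g_{j+1}$. So all the inequalities with $j\geq l$ are strict. We may therefore reduce $g_l$ by one, keeping both the ordering and \eqref{eq:caps}, and repeat.
\end{proof}

\subsection{Reduction to the transfer of one unit}

From now on $r\geq3$ and all $p_i\geq3$. Fix disjoint sets of sizes $p_1,\dots,p_N$. We call these sets \emph{blocks} and their elements \emph{slots}, and we index vectors by blocks. An \emph{arrangement} is a map $h$ from the slots to $\{1,\dots,n\}$ which takes each value exactly $r$ times. We call $h(\omega)$ the \emph{height} of the slot $\omega$, and define $\Sigma(h)$ by $\Sigma(h)_B=\sum_{\omega\in B}h(\omega)$. A coupling with sums $s$ exists if and only if $s=\Sigma(h)$ for some arrangement $h$. Write $e_B$ for the unit vector of the block $B$.

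\begin{defn}
Fix an integer vector $z$. A \emph{state} for $z$ is a pair $(h,R)$, consisting of an arrangement and a block, such that $\Sigma(h)=z-e_R$. We say that $R$ is \emph{short}. The state is \emph{lowest} if $\min_R h$ is as small as possible among all states for $z$.
\end{defn}

The following proposition is proved in Section~\ref{sec:general}.

\begin{prop}\label{prop:transfer}
Let $(h_0,R)$ be a lowest state for $z$, and let $a=\min_R h_0$. Suppose the block $J\neq R$ contains a slot $\tau_1$ with $h_0(\tau_1)>a$. Then there is a state $(h,J)$ for $z$ with $h\leq h_0$ on $J$.
\end{prop}

\begin{lem}\label{lem:reduce}
Proposition~\ref{prop:transfer} implies Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Necessity of \eqref{eq:cx} is clear. Let $s^*$ be an integer vector satisfying \eqref{eq:cx}, and among the vectors of the form $\Sigma(h)$ let $s$ be closest to $s^*$ in $\ell^1$. Suppose $s\neq s^*$. The two vectors have the same total, so $s_U<s^*_U$ for some block $U$. Put $z=s+e_U$. There is a state for $z$ in which $U$ is short. Moreover, every block $J$ which is short in some state satisfies $s_J\leq s^*_J$, since otherwise $s+e_U-e_J$ would be closer to $s^*$.

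Take a lowest state $(h_0,R)$ and put $a=\min_R h_0$. Let $\mathcal K$ consist of $R$ and all blocks on which $h_0$ exceeds $a$ somewhere. By Proposition~\ref{prop:transfer}, for each $J\in\mathcal K$ there is a state $(h,J)$ with $h\leq h_0$ on $J$. Hence $s_J\leq s_J^*$, and, because $(h_0,R)$ is lowest, $h_0\geq a$ on $J$. On the blocks outside $\mathcal K$ we have $h_0\leq a$. So these blocks occupy the lowest particles, and
\[
M:=F(rn)-F\Big(\sum_{B\notin\mathcal K}|B|\Big)=\sum_{B\in\mathcal K}\Sigma(h_0)_B=\sum_{B\in\mathcal K}s_B+\mathbf 1_{\{U\in\mathcal K\}}-1 .
\]
Both $s$ and $s^*$ satisfy \eqref{eq:cx}, so their sums over $\mathcal K$ are at most $M$. For $s$ this forces $U\in\mathcal K$. But then $M=\sum_{\mathcal K}s_B<\sum_{\mathcal K}s^*_B\leq M$, a contradiction.
\end{proof}

\section{The construction in a simple case}\label{sec:simple}

This section is motivation only. Take $r=3$ and blocks of size three.

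If the short block has a slot of height $y$, it can exchange heights with a slot of height $y+1$ in another block, which then becomes short. We should like the shortage to sweep upwards through the heights $a,a+1,\dots$ until it arrives in $J$. The sweep may stall just below a height $\beta$. Each of the three blocks with a slot at $\beta$ can be made short, but only by lowering that very slot, which is then unavailable for the next step.

These three blocks have six other slots. Together with the lowest slot of $R$ this makes seven, so four of them lie on the same side of $\beta$. Among these four there are slots $\sigma$ and $\tau$, in different blocks, with $\sigma$ lower than $\tau$. We start a second sweep from $\sigma$ towards $\tau$. If it arrives, the block of $\tau$ becomes short with its slot at $\beta$ intact, and the first sweep resumes.

The second sweep may stall too, and so on. When $m$ sweeps have stalled there are $3m$ blocks at the obstructing heights, with $6m$ other slots. At most $m-1$ of these blocks are needed to reach the various sweeps, and $m-1$ slots are already being aimed at. Counting the lowest slot of $R$, at least $3m+4$ slots remain. They lie in $m+1$ gaps, so some gap again contains four.

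This count has no room to spare, and it requires that a block which one sweep is aiming at may serve as the start of another. As a result a sweep may arrive at a block which it has already passed through. We then carry out the exchanges around the resulting loop. This changes no sums and lowers the slot being aimed at, so it too is progress.

\section{Notation and preliminaries}\label{sec:notation}

For the rest of the paper fix $z$, $h_0$, $R$, $a$, $J$ and $\tau_1$ as in Proposition~\ref{prop:transfer}, and a slot $o\in R$ with $h_0(o)=a$. Call an arrangement $h$ \emph{admissible} if $\Sigma(h)=\Sigma(h_0)$ and $h=h_0$ on $R\cup J$.

\subsection{Trees}

\begin{defn}
Let $h$ be admissible. An \emph{$h$-tree} is a rooted tree with root $R$, whose vertices are distinct blocks and distinct integers, the latter called \emph{levels}, with the following labels.
\begin{enumerate}
\item[(i)] The parent of a level $y$ is a block. One slot of that block, of height $y$, is labelled as the \emph{exit} to $y$.
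\item[(ii)] The parent of a block $B\neq R$ is a level $y$. One slot of $B$, of height $y+1$, is labelled as the \emph{entry} of $B$.
\item[(iii)] No slot is both an entry and an exit.
\end{enumerate}
The \emph{route} to a vertex is the path leading to it from $R$.
\end{defn}

The root has no entry. When we write $T'\supseteq T$ we mean that $T$ is a subtree of $T'$ with the same labels. An $h$-tree $T$ can be extended in two ways.
\begin{enumerate}
\item[(E1)] If $y$ is a level of $T$, and a block outside $T$ has a slot of height $y+1$, then that block can be attached to $y$ with this slot as its entry.
\item[(E2)] If a slot $\omega$ belongs to a block of $T$ and is not an entry, then either $h(\omega)$ is already a level of $T$, or it can be attached as a level with exit $\omega$.
\end{enumerate}

\subsection{Exchanges along a route}

\begin{lem}\label{lem:exchange}
Let $T$ be an $h$-tree.
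\begin{enumerate}
\item[(i)] If $B$ is a block of $T$, then there is a state $(h',B)$ for $z$ with $h'\leq h$ on $B$.
\item[(ii)] Suppose the route to a level $y$ ends with the vertices $B_0,y_0,B_1,y_1,\dots,B_l,y_l=y$, where $l\geq0$. Suppose $\tau\in B_0$ has height $y+1$ and is not an exit. Raise the exits to $y_0,\dots,y_l$ by one, and lower $\tau$ and the entries of $B_1,\dots,B_l$ by one. The result is an arrangement $h'$ with $\Sigma(h')=\Sigma(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $B=R$ take $h'=h$. Otherwise, for each level on the route to $B$, exchange the heights of the exit to that level and the entry of the next block. The slots involved are distinct. The sum of $R$ rises by one, the entry of $B$ falls by one, and every block in between has one slot raised and one lowered.

(ii) Again the slots involved are distinct. The exit to $y_i$ exchanges heights with the entry of $B_{i+1}$ if $i<l$, and with $\tau$ if $i=l$. Each of $B_0,\dots,B_l$ has one slot raised and one lowered.
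\end{proof}

By part (i), Proposition~\ref{prop:transfer} holds as soon as some tree contains $J$. We therefore make the following assumption and look for a contradiction.

\begin{sass}\label{sass}
There is no admissible $h$ for which $J$ is a vertex of an $h$-tree.
\end{sass}

\section{A building block: systems of sweeps}\label{sec:block}

Consider an admissible $h$, an $h$-tree $T$, and $m\geq1$ sweeps, numbered $1,\dots,m$. Sweep $t$ has a \emph{front} $x_t$, which is a level of $T$, and a \emph{goal} $\tau_t$, which is a slot. For $t\geq2$ it also has an \emph{origin} $\sigma_t$, which is a slot. The goals are distinct, and the first is the slot $\tau_1\in J$ fixed above.

Write $\beta_t=x_t+1$, and let $V_t$ be the block containing $\tau_t$. Let $T_t$ be the union of the routes to $x_1,\dots,x_t$, with $T_0=\{R\}$. A slot is \emph{linked} to sweep $i$ if a different slot of the same block has height $\beta_i$. The \emph{window} of sweep $t$ is the interval
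\[
W_t=[\,b_t,\ h(\tau_t)-1\,],\qquad\text{where}\quad b_t=\max\big(\{0\}\cup\{\beta_i:\ i<t,\ \beta_i<h(\tau_t)\}\big).
\]

\begin{defn}\label{def:system}
These data form a \emph{system} if the following conditions hold.
\begin{enumerate}
\item[(S1)] No goal is an exit of $T$, and $V_t\notin T_{t-1}$ for every $t$.
\item[(S2)] For $t\geq2$, the goal $\tau_t$ is linked to a sweep $i<t$. The origin $\sigma_t$ either equals $o$ or is linked to a sweep $i'<t$, and $\sigma_t\notin V_t\cup\{\tau_1,\dots,\tau_{t-1}\}$.
\item[(S3)] $x_t\in W_t$ for every $t$, and $h(\sigma_t)\in W_t$ for $t\geq2$.
\end{enumerate}
The \emph{signature} of the system is the sequence
\[
\big(h(\tau_1),-x_1,\ h(\tau_2),-x_2,\ \dots,\ h(\tau_m),-x_m,\ \infty\big).
\]
\end{defn}

A system exists: take $h=h_0$, $m=1$, and the tree consisting of $R$ and the level $x_1=a$ with exit $o$. Since the goals are distinct, there are finitely many signatures. \emph{From now on we fix a system whose signature is lexicographically least.}

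\begin{lem}\label{lem:front}
Let $t\leq m$, and let $T'\supseteq T_{t-1}$ be an $h$-tree in which none of $\tau_1,\dots,\tau_t$ is an exit. Then every level $y\in W_t$ of $T'$ satisfies $y\leq x_t$.
\end{lem}

\begin{proof}
Replace $T$ by $T'$ and $x_t$ by $y$, and delete the sweeps after $t$. The subtrees $T_0,\dots,T_{t-1}$, the windows $W_1,\dots,W_t$ and the links to sweeps before $t$ are unchanged, so we have a system. If $y>x_t$ its signature is smaller.
\end{proof}

Say that sweep $t$ has \emph{arrived} if $\beta_t=h(\tau_t)$. Let $q$ be the first sweep which has arrived, and put $q=m+1$ if there is none. Then
\begin{equation}\label{eq:notarrived}
b_t\leq x_t\leq h(\tau_t)-2,\qquad t<q.
\end{equation}
We call $\beta_1,\dots,\beta_{q-1}$ the \emph{barriers}, and a slot whose height under $h$ is a barrier a \emph{barrier slot}.

\begin{lem}\label{lem:barrier}
\begin{enumerate}
\item[(i)] The barriers are distinct, and none of $\tau_1,\dots,\tau_{q-1}$ is a barrier slot.
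\item[(ii)] Let $T'\supseteq T_{q-1}$ be an $h$-tree in which none of $\tau_1,\dots,\tau_{q-1}$ is an exit. Then any barrier slot in a block of $T'$ is the entry of that block. In particular, this holds for $T'=T$.
\item[(iii)] No block contains two barrier slots.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $t<q$ we have $b_t<\beta_t<h(\tau_t)$ by \eqref{eq:notarrived}. By the definition of $b_t$, it follows that $\beta_t\neq\beta_i$ for $i<t$. If $h(\tau_t)=\beta_i$ for some $i,t<q$, then $x_i=h(\tau_t)-1$ is a level of $T$ which lies in $W_t$ and exceeds $x_t$. This contradicts Lemma~\ref{lem:front}.

(ii) Suppose a slot $\omega$ in a block of $T'$ has height $\beta_i$, where $i<q$, and is not an entry. By (E2) we can make $\beta_i$ a level. The only exit which may be added is $\omega$, and by (i) this is none of $\tau_1,\dots,\tau_{q-1}$. Since $\beta_i\in W_i$ and $\beta_i>x_i$, we again contradict Lemma~\ref{lem:front}.

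(iii) A block with two barrier slots either lies in $T_{q-1}$ or can be attached to it by (E1). Only one of the two slots can be its entry, contrary to (ii).
\end{proof}

The next lemma allows a sweep to be started, or restarted, at its origin.

\begin{lem}\label{lem:start}
Let $2\leq t\leq q$. Suppose the slot $\sigma$ equals $o$ or is linked to a sweep $i<t$. Then there is an $h$-tree $T_{t-1}^{\sigma}\supseteq T_{t-1}$ which has $h(\sigma)$ as a level, and in which the only possible new block is the block of $\sigma$ and the only possible new exit is $\sigma$.
\end{lem}

\begin{proof}
If $\sigma=o$, apply (E2). Otherwise the block $B$ of $\sigma$ has a slot $\gamma\neq\sigma$ of height $\beta_i$. If $B\in T_{t-1}$ then $\gamma$ is its entry, by Lemma~\ref{lem:barrier}(ii) applied to $T$. If not, attach $B$ to $x_i$ with entry $\gamma$. In both cases $\sigma$ is not an entry, and (E2) applies.
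\end{proof}

\begin{cor}\label{cor:origin}
Let $2\leq t\leq\min(q,m)$. Then $T_{t-1}^{\sigma_t}$ does not contain $V_t$, and none of $\tau_1,\dots,\tau_t$ is an exit of it. Moreover, $h(\sigma_t)\leq x_t$.
\end{cor}

\begin{proof}
The first statement follows from (S1) and (S2). The second then follows from (S3) and Lemma~\ref{lem:front}.
\end{proof}

\section{The construction in the general case}\label{sec:general}

We show that the signature of our system can be reduced, both when some sweep has arrived and when none has.

\begin{prop}\label{prop:arrived}
If $q\leq m$, then there is a system with a smaller signature.
\end{prop}

\begin{proof}
If $q=1$, then $J$ could be attached to $x_1$ with entry $\tau_1$, contrary to Standing Assumption~\ref{sass}. So $q\geq2$. Write $V=V_q$ and $T^*=T_{q-1}^{\sigma_q}$. By (S2), $V$ contains a barrier slot $\gamma\neq\tau_q$.

\emph{Step 1: finding a loop.} Let $T'\supseteq T_{q-1}$ be an $h$-tree which has $x_q$ as a level and none of $\tau_1,\dots,\tau_{q-1}$ as an exit. Then $T'$ contains $V$. Indeed, otherwise we could attach $V$ to $x_q$ with entry $\tau_q$, and $\gamma$ would violate Lemma~\ref{lem:barrier}(ii).

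We use this twice. First, $V\in T_q$. Since $V\notin T_{q-1}$, the block $V$ lies on the route to $x_q$. Second, $T^*$ does not contain $V$, by Corollary~\ref{cor:origin}, so its level $h(\sigma_q)$ differs from $x_q=h(\tau_q)-1$. Hence
\begin{equation}\label{eq:room}
b_q\leq h(\sigma_q)\leq h(\tau_q)-2 .
\end{equation}

By (S1), $\tau_q$ is not an exit. Apply Lemma~\ref{lem:exchange}(ii) to the part of the route from $V$ to $x_q$, with $\tau=\tau_q$, and call the resulting arrangement $h'$. Let $\eta$ be the exit by which this route leaves $V$.

\emph{Step 2: which slots have moved.} The only blocks affected are $V$ and the blocks after it on the route to $x_q$. None of them lies in $T_{q-1}$, because $V$ does not. In particular none is $R$. None is $J$, by Standing Assumption~\ref{sass}. So $h'$ is admissible.

A block after $V$ on this route contains no barrier slot. For such a slot would be its entry, by Lemma~\ref{lem:barrier}(ii), so its parent would be a front $x_i$ with $i<q$, and $V$ would lie in $T_{q-1}$. In $V$ itself the only barrier slot is $\gamma$, and $\gamma$ is the entry of $V$. It therefore differs from the two slots of $V$ which move, namely $\tau_q$ and $\eta$. Thus no barrier slot moves, and every slot linked to a sweep $i<q$ remains linked to it.

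Each of $\tau_1,\dots,\tau_q,\sigma_2,\dots,\sigma_q$ lies in $R$, in $J$, or in a block containing a barrier slot. It can therefore move only if it equals $\tau_q$ or $\eta$. The goals are distinct and are not exits, so $\tau_1,\dots,\tau_{q-1}$ do not move. The block of $\sigma_q$ is not $V$, so it is unaffected. It follows that no block of $T^*$ is affected, and $T^*$ is an $h'$-tree.

\emph{Step 3: the new system.} Take the arrangement $h'$, the tree $T^*$ and the first $q$ sweeps, with the front of sweep $q$ reset to $h(\sigma_q)$. Condition (S1) holds by Corollary~\ref{cor:origin} and because $T_0,\dots,T_{q-1}$ are unchanged. Condition (S2) holds by Step 2.

It remains to check (S3). For $t<q$ the window $W_t$ and the front $x_t$ are unchanged. Suppose that $2\leq t<q$ and that $\sigma_t$ has moved. Then it is not a barrier slot, so $h(\sigma_t)>b_t$. Also $h(\sigma_t)\leq x_t\leq h(\tau_t)-2$, by Corollary~\ref{cor:origin} and \eqref{eq:notarrived}. Since $\sigma_t$ has moved by one, $h'(\sigma_t)\in W_t$. Finally, by \eqref{eq:room} the new window of sweep $q$ is $[b_q,h(\tau_q)-2]$, and it contains $h'(\sigma_q)=h(\sigma_q)$.

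We therefore have a system. Its signature agrees with the old one in the first $2(q-1)$ places, and in the next place $h'(\tau_q)=h(\tau_q)-1$.
\end{proof}

The hypotheses $r\geq3$ and $p_i\geq3$ enter only in the remaining case.

\begin{prop}\label{prop:stalled}
If $q=m+1$, then there is a system with a smaller signature.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:barrier} there are $m$ distinct barriers, and the $rm$ barrier slots lie in $rm$ distinct blocks. Call these the barrier blocks. The root is not one of them, since it has no entry. Neither is $J$, by (E1) and Standing Assumption~\ref{sass}.

At most $m-1$ barrier blocks lie in $T_m$. Indeed, by Lemma~\ref{lem:barrier}(ii) such a block $B$ is a child of a front. It also lies on the route to some front. Choose such a route, and assign to $B$ the first front after $B$ on it. We can recover $B$ from this front by walking towards the root and stopping just before we meet another front. So the assignment is injective. A front at minimal distance from the root is never assigned, and the bound follows.

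Hence at least $(r-1)m+1$ barrier blocks lie outside $T_m$. From each of them choose two slots other than its barrier slot, which is possible because blocks have at least three slots. Discard any goals among the chosen slots. There are at most $m-1$ of these, as $\tau_1\in J$. Finally add the slot $o$, and call the resulting set $\Phi$. Then
\begin{align*}
|\Phi|&\geq 2\big((r-1)m+1\big)-(m-1)+1\\
&=r(m+1)+(r-3)(m-1)+1\ >\ r(m+1).
\end{align*}

No slot of $\Phi$ is a barrier slot. Removing the barriers from $\{1,\dots,n\}$ leaves at most $m+1$ intervals, so one of them contains the heights of at least $r+1$ slots of $\Phi$. These slots do not all have the same height, and they do not all lie in the same block. Hence two of them, $\sigma$ and $\tau$ say, lie in different blocks and satisfy $h(\sigma)<h(\tau)$. (Take two of different heights. If they share a block, any slot from another block differs in height from at least one of them.)

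We claim that $\tau\neq o$. Otherwise $\sigma$ lies in a barrier block $B$ and $h(\sigma)<a$. Attach $B$ to $T_m$ by (E1). Lemma~\ref{lem:exchange}(i) then gives a state $(h',B)$ with $\min_Bh'<a$, which is impossible because $(h_0,R)$ is lowest.

So $\tau$ lies in a barrier block outside $T_m$, and is linked to one of the $m$ sweeps. The slot $\sigma$ is either linked to one of them or equal to $o$, and neither $\sigma$ nor $\tau$ is a goal. Replace $T$ by the tree $T_m^\sigma$ of Lemma~\ref{lem:start}, and add a sweep with
\[
\tau_{m+1}=\tau,\qquad\sigma_{m+1}=\sigma,\qquad x_{m+1}=h(\sigma).
\]
The block of $\tau$ is not in $T_m^\sigma$, and the only possible new exit is $\sigma$, so (S1) holds. We have just checked (S2). No barrier lies between $h(\sigma)$ and $h(\tau)$, so (S3) holds. The new signature agrees with the old one in the first $2m$ places, and then has the finite entry $h(\tau)$ in place of $\infty$.
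\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:transfer} and Theorem~\ref{thm:main}]
Propositions~\ref{prop:arrived} and~\ref{prop:stalled} contradict the minimality of the signature. Hence Standing Assumption~\ref{sass} is false, and $J$ belongs to an $h$-tree for some admissible $h$. Lemma~\ref{lem:exchange}(i) gives a state $(h',J)$ with $h'\leq h=h_0$ on $J$. This proves Proposition~\ref{prop:transfer}, and Theorem~\ref{thm:main} follows by Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Take $r=k$, $N=n$ and $p_i=k$. Then $F(kj)=kj(j+1)/2$, so \eqref{eq:cx} becomes \eqref{eq:maj}. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:konig}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borda}]
Moving candidate $0$ to the top of a ballot does not reduce that candidate's score or increase any other. So we may assume that every manipulator gives candidate $0$ the full $n$ points. The coalition then succeeds if and only if there are permutations $\pi_1,\dots,\pi_k$ of $\{1,\dots,n\}$ with
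\[
\sum_{l=1}^k\big(\pi_l(i)-1\big)\leq g_i,\qquad i=1,\dots,n .
\]
Summing over $i\leq j$ shows that \eqref{eq:caps} is necessary. Conversely, suppose \eqref{eq:caps} holds and take $g'$ from Lemma~\ref{lem:caps}. The vector $(g'_i+k)_{i\leq n}$ satisfies \eqref{eq:maj}, so Corollary~\ref{cor:perm} provides the permutations. For a unique winner the argument is the same with $g_i-1$ in place of $g_i$. Checking \eqref{eq:caps} requires only sorting $n$ integers and computing their partial sums.
\end{proof}

\end{document}
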